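\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\title{On the Distinctness of Kloosterman Sums over Extension Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Kloosterman sums of rank $n$ over $\F_{p^r}$ are conjectured to be distinct, up to Frobenius conjugation, once $p\geq nr$. The only general threshold known is Fisher's, of size $n^{4r}$. We prove the conjecture when $n$ is a large power of an odd prime $\ell\nmid r$ and $p^r$ is a primitive root modulo $\ell$. In several other cases, including the classical sums at non-squares, we obtain a threshold quadratic in $nr$. The proofs rest on congruences which express the sums through Dirichlet characters of $\F_p[X]$ of small conductor. Using the Bessel connection in characteristic $p$, we also lower Fisher's threshold to $4n^{2r}$ in all cases.
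\end{abstract}

\noindent\textbf{Keywords:} Kloosterman sums, Gauss sums, Bessel connection

\noindent\textbf{MSC Classification:} 11L05, 11T23, 11T24

\section{Introduction}

Let $k=\F_q$ be the field with $q=p^r$ elements. Write $\zeta=\exp(2\pi\sqrt{-1}/p)$ and $\psi(x)=\zeta^{\Tr x}$, where $\Tr:k\to\F_p$ is the trace. For $n\geq 2$ and $a\in k^\times$, the Kloosterman sum of rank $n$ is
\[
\Kl_n(a)=\sum_{\substack{x_1,\dots,x_n\in k^\times\\ x_1\cdots x_n=a}}\psi(x_1+\dots+x_n)\in\Z[\zeta].
\]
(In \cite{KRV,Lin} this is called the $(n-1)$-dimensional sum.) Write $a\sim b$ if $b=a^{p^i}$ for some $i$. Clearly $a\sim b$ implies $\Kl_n(a)=\Kl_n(b)$. We say that the sums $\Kl_n$ are \emph{distinct over $k$} if the converse holds for all $a,b\in k^\times$. In \cite{Fisher}, Fisher shows that this is so when $p$ is large in terms of $n$ and $r$. In this paper, we study how large $p$ has to be.

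\subsection{Earlier results and our results}

\subsubsection*{The distinctness conjecture}
Fisher's theorem requires
\begin{equation}\label{eq:fisher}
p>(2n^{2r}+1)^2 .
\end{equation}
The referee of \cite{Fisher} proposed the following bound and proved the case $r=1$ (see also the introductions of \cite{KRV,Lin}).

\begin{conjecture}\label{conj}
If $p\geq nr$, then the sums $\Kl_n$ are distinct over $k$.
\end{conjecture}

Later, Wan \cite{Wan} proved distinctness for $p\geq n(r-1)+2$, provided that $p$ divides none of a finite list of integers depending on $n$ and $r$. This settles the case $n=2$, $r\leq 4$, but in general it leaves open the primes dividing those integers. Wan's $p$-adic method has recently been extended to other families of sums by Lin \cite{Lin} and Kyselov \cite{Kyselov}. To our knowledge, the threshold \eqref{eq:fisher} has not been lowered for general $r$.

\subsubsection*{Sums of prime power rank}
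For ranks which are powers of an odd prime, we obtain thresholds quadratic in $r$.

\begin{theorem}[Proposition \ref{prop:power}]\label{thm:power}
Let $\ell$ be an odd prime not dividing $r$, and let $n=\ell^e$ with $e\geq1$. The sums $\Kl_n$ are distinct over $k$ in each of the following cases:
\begin{enumerate}
\item $q$ is a primitive root modulo $\ell$, and $p>4\ell^2r^2$;
\item $q\not\equiv\pm1\bmod\ell$, and $p>\max\{4\ell^2r^2,\,3^{(\ell-1)/2}\}$;
\item $q\equiv1\bmod\ell$, $q\not\equiv1\bmod n$, and $p>4n^2r^2$.
\end{enumerate}
\end{theorem}

The first two thresholds do not depend on $e$, so for large $e$ they lie below the conjectured one.

\begin{corollary}
Let $\ell\nmid r$ be an odd prime and let $n=\ell^e\geq4\ell^2r$. Then Conjecture \ref{conj} holds whenever $q$ is a primitive root modulo $\ell$.
\end{corollary}

For example, the conjecture holds for $n=3^e\geq36r$ when $3\nmid r$ and $q\equiv2\bmod3$.

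\subsubsection*{Sums of prime rank}
When $n=\ell$ is a prime dividing $q-1$, which includes the classical case $n=2$, we treat every argument that is not an $\ell$-th power.

\begin{theorem}[Proposition \ref{prop:prime}]\label{thm:prime}
Let $\ell$ be a prime and $p>4\ell^2r^2$. Suppose that $a\in k^\times$ is not an $\ell$-th power. Then, for every $b\in k^\times$,
\[
\Kl_\ell(a)\equiv\Kl_\ell(b)\bmod\ell^2\quad\Longleftrightarrow\quad a\sim b.
\]
\end{theorem}

Thus the classical sum at a non-square determines its argument, up to conjugation, as soon as $p>16r^2$. The bound \eqref{eq:fisher} asks for more than $4\cdot16^r$.

\subsubsection*{Sums of arbitrary rank}
Without any hypothesis on the rank or the argument, we halve the exponent in \eqref{eq:fisher}.

\begin{theorem}[Proposition \ref{prop:general}]\label{thm:general}
If $p>4n^{2r}$, then the sums $\Kl_n$ are distinct over $k$.
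\end{theorem}

We do not prove Conjecture \ref{conj} in general. In particular, for two squares in rank $2$, our threshold is still exponential in $r$.

\subsubsection*{Degrees of Kloosterman sums}
Wan \cite{Wan} finds the degree of $\Kl_n(a)$ over $\Q$ when $\Tr a\neq0$. Kononen, Rinta-aho and V\"a\"an\"anen \cite{KRV} treat the arguments of trace zero, assuming distinctness. The theorems above therefore give the degree in new ranges (Corollary \ref{cor:degree}).

\subsection{Approach}

The Galois conjugates of $\Kl_n(a)$ are the values of $c\mapsto\Kl_n(c^na)$ on $\F_p^\times$. This is a trace function of rank $n^r$, which accounts for the shape of \eqref{eq:fisher}. Our point is that, when $n$ is a power of $\ell$, a suitable $\ell$-adic digit of $\Kl_n(a)$ is governed by an object of rank one.

In section \ref{sec:congruence}, we compute this digit by taking a logarithmic derivative in the group ring of $k^\times$. That the $\ell$-adic logarithmic derivative of a Gauss sum is given by power residue symbols is a known principle; see Miki \cite{Miki}, Ihara, Kaneko and Yukinari \cite{IKY}, and Coleman \cite{Coleman}. We prove the form that we need directly. For $p=3$, the classical sums modulo $4$ were studied by G\"olo\u{g}lu \cite{Gologlu}.

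In section \ref{sec:characters}, we sum over the fibres of the trace. The coefficients of the digit then become the values at the polynomials $X-c$ of a Dirichlet character of $\F_p[X]$, whose conductor has degree at most $nr$. By the Weil bound these values determine the character, and we show that the character determines $a$ up to conjugation.

In section \ref{sec:distinctness}, we deduce the theorems. Theorem \ref{thm:general} combines Wan's method with a zero estimate for products of Bessel series, which is proved in appendix \ref{sec:bessel}.

\section{Kloosterman sums modulo powers of $\ell$}\label{sec:congruence}

In this section, we prove two congruences for the sums of prime power rank. Here and in section \ref{sec:characters}, $\ell\neq p$ is a prime and $n=\ell^e$ with $e\geq1$. We write $\Gamma=\Gal(\bar k/k)$.

\subsection{The group ring}

Let $R=\Z[1/p,\zeta]$ and consider
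\[
E=\sum_{x\in k^\times}\psi(x)[x]\in R[k^\times],\qquad\text{so that}\qquad E^n=\sum_{a\in k^\times}\Kl_n(a)[a].
\]
Put $E^*=\sum_y\psi(-y)[y^{-1}]$ and $U=\sum_u[u]$, with both sums over $k^\times$. Then $EE^*=q-U$ and $EU=-U$. Hence $E$ is a unit, with
\begin{equation}\label{eq:inverse}
E^{-1}=q^{-1}(E^*-U).
\end{equation}
Let $\varphi$ be the ring endomorphism of $R[k^\times]$ given by $\zeta\mapsto\zeta^\ell$ and $[x]\mapsto[x^\ell]$. Modulo $\ell$, it is the $\ell$-th power map. In particular,
\begin{equation}\label{eq:frobenius}
E^n\equiv\varphi^e(E)=\sum_{t\in k^\times}\psi(nt)[t^n]\bmod\ell .
\end{equation}

A character $\chi$ of $k^\times$ sends $E$ to the Gauss sum $g(\chi)=\sum_{x\neq0}\chi(x)\psi(x)$. We recall the Hasse--Davenport relations \cite[Chapter 11]{BEW}. With our convention $g(1)=-1$, they hold for every $\chi$.

\begin{fact}\label{fact:HD}
If $q\equiv1\bmod\ell$, then
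\[
\prod_{\rho^\ell=1}g(\chi\rho)=\chi(\ell)^{-\ell}g(\chi^\ell)\prod_{\rho^\ell=1,\ \rho\neq1}g(\rho).
\]
If $K/k$ has degree $m$, the Gauss sum of $\chi\circ\Nm_{K/k}$ over $K$ equals $(-1)^{m-1}g(\chi)^m$.
\end{fact}

\subsection{Arguments which are not $n$-th powers}

Suppose that $q\equiv1\bmod\ell$. Fix a generator $\gamma$ of $k^\times$, and let $\lambda:k^\times\to\F_\ell$ be the homomorphism with $\lambda(\gamma)=1$.

\begin{proposition}\label{prop:nonpower}
Suppose that $a=\gamma^i$ is not an $n$-th power in $k$. Write $i=\ell^vi_0$ with $\ell\nmid i_0$. Then $v<e$, and $\Kl_n(a)=\ell^{e-v}z_a$ for some $z_a\in\Z[\zeta]$ satisfying
\[
i_0z_a\equiv\sum_{t\in k}\psi(nt)\,\lambda(1-t^n/a)\bmod\ell .
\]
\end{proposition}

\begin{proof}
The hypothesis says that $\gcd(n,q-1)\nmid i$. Hence $\ell^{v+1}$ divides both $n$ and $q-1$. Let $P(Y)=\sum_{j=0}^{q-2}\psi(\gamma^j)Y^j$, and write
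\[
P^n=\sum_mC_mY^m,\qquad P^{n-1}\,Y\frac{dP}{dY}=\sum_mD_mY^m .
\]
Then $mC_m=nD_m$. If $m\equiv i\bmod(q-1)$, we have $m=\ell^vm_0$ with $m_0\equiv i_0\bmod\ell$. For such $m$, it follows that $\ell^{e-v}$ divides $C_m$ and that $i_0C_m/\ell^{e-v}\equiv D_m\bmod\ell$. We sum over these $m$. This shows that $\ell^{e-v}$ divides $\Kl_n(a)$, and that $i_0z_a$ modulo $\ell$ is the coefficient of $[a]$ in $E^{n-1}E'$, where
\[
E'=\sum_{x\in k^\times}\lambda(x)\psi(x)[x]\in(R/\ell)[k^\times].
\]

Put $g'=\sum_{x\neq0}\lambda(x)\psi(x)$, so that $E'U=g'U$. For $u\neq1$, the coefficient of $[u]$ in $E'E^*$ is
\[
\sum_{y\neq0}\lambda(uy)\psi((u-1)y)=\sum_{x\neq0}\big(\lambda(x)-\lambda(1-u^{-1})\big)\psi(x)=g'+\lambda(1-u^{-1}).
\]
By \eqref{eq:inverse}, the coefficient of $[u]$ in $E^{-1}E'$ is therefore $\lambda(1-u^{-1})$. Now multiply $E^{-1}E'$ by \eqref{eq:frobenius} and take the coefficient of $[a]$. Only the elements $u=a/t^n\neq1$ occur, and the term $t=0$ may be added since $\lambda(1)=0$.
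\end{proof}

\subsection{The congruence modulo $\ell^2$}

We now allow any residue of $q$ modulo $\ell$. Put
\[
\cA=\{\alpha\in\bar k\setminus k\mid\alpha^\ell\in k\},\qquad\cA(a)=\{\alpha\in\cA\mid\alpha^n=a\}.
\]

\begin{definition}
For $\alpha\in\cA$, the element $\alpha^{q-1}$ is a primitive $\ell$-th root of unity. Define the homomorphism $\lambda_\alpha:k(\alpha)^\times\to\F_\ell$ by
\[
x^{(|k(\alpha)|-1)/\ell}=(\alpha^{q-1})^{\lambda_\alpha(x)} .
\]
\end{definition}

From the definition, we have
\begin{equation}\label{eq:equivariance}
\lambda_{\alpha^p}(x^p)=\lambda_\alpha(x),\qquad\lambda_{t\alpha}=\lambda_\alpha\quad\text{for }t\in k^\times .
\end{equation}
By the first identity, the sums over $\Gamma$-orbits below do not depend on the representatives.

\begin{lemma}\label{lem:L}
Let $\ell$ be odd, and define $L\in R[k^\times]$ by $E^\ell=\varphi(E)(1+\ell L)$. There is an integer $\kappa_0$ such that
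\[
L\equiv\kappa_0+\sum_{y\in\cA/\Gamma}\lambda_y(1-y^{-1})[y^\ell]\bmod\ell .
\]
\end{lemma}

\begin{proof}
First suppose that $q\equiv1\bmod\ell$. Grade $R[k^\times]$ by the value of $\lambda$, and denote the part of degree zero by a subscript $0$. Both $\varphi(E)$ and its inverse $\varphi(E^{-1})$ have degree zero. Hence Proposition \ref{prop:nonpower} with $n=\ell$ gives
\begin{equation}\label{eq:Loff}
L-L_0\equiv\sum_{\lambda(u)\neq0}\frac{\lambda(1-u^{-1})}{\lambda(u)}[u]\bmod\ell .
\end{equation}
If $\lambda(u)\neq0$, the roots $y$ of $y^\ell=u$ form one $\Gamma$-orbit, and $\lambda_y=\lambda(u)^{-1}\lambda\circ\Nm_{k(y)/k}$. Since $1-y^{-1}$ has norm $1-u^{-1}$, the right side of \eqref{eq:Loff} is the sum in the statement.

To find $L_0$, adjoin the $\ell$-th roots of unity to $R$. The new ring is free over $R$, so congruences may be checked there. For a character $\rho$ with $\rho^\ell=1$, denote the automorphism $[x]\mapsto\rho(x)[x]$ by a subscript $\rho$. It fixes $\varphi(E)$. Since $\ell$ is odd, we have $g(\rho)g(\rho^{-1})=q$ for $\rho\neq1$. Evaluating at all characters and using Fact \ref{fact:HD}, we get
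\[
\prod_\rho E_\rho=q^{(\ell-1)/2}\varphi(E),\qquad\text{and hence}\qquad\prod_\rho(1+\ell L_\rho)=q^{\ell(\ell-1)/2}.
\]
The sum of the $L_\rho$ is $\ell L_0$. Twice their second elementary symmetric function is $\ell^2L_0^2-\ell(L^2)_0$, which is divisible by $\ell$. Therefore $1+\ell^2L_0\equiv q^{\ell(\ell-1)/2}\bmod\ell^3$, so $L_0$ is congruent to an integer modulo $\ell$.

Now suppose that $q\not\equiv1\bmod\ell$. Let $\xi\in\bar k$ be a primitive $\ell$-th root of unity, $K=k(\xi)$, $m=[K:k]$ and $Q=q^m$. Note that $m$ is prime to $\ell$, and that $k(y)=K$ for all $y\in\cA$. Let $E_K$ and $L_K$ be the elements attached to $K$. The norm induces a ring homomorphism $\Nm_*:R[K^\times]\to R[k^\times]$ commuting with $\varphi$, and $\Nm_*E_K=(-1)^{m-1}E^m$ by Fact \ref{fact:HD}. Thus $1+\ell\Nm_*L_K=(1+\ell L)^m$, which gives
\[
mL\equiv\Nm_*L_K\bmod\ell .
\]

We apply the first case to $K$. The quotients in \eqref{eq:Loff} do not depend on the normalization of $\lambda$, so we may define $\lambda$ on $K^\times$ by $x^{(Q-1)/\ell}=\xi^{\lambda(x)}$. Write $(Q-1)/(q-1)=\ell d$. For $w\in k^\times$, the elements of $K$ of norm $w$ are the roots of $u^{\ell d}=w$. We group them by the value of $y=u^d$, which runs over the roots of $y^\ell=w$. On each group,
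\[
\xi^{\lambda(u)}=y^{q-1},\qquad\prod_{u^d=y}(1-u^{-1})=1-y^{-1}.
\]
So the groups with $y\in k$ do not occur in \eqref{eq:Loff}, and a group with $y\notin k$ contributes $\lambda_y(1-y^{-1})$ to the coefficient of $[w]$ in $\Nm_*L_K$. Every $\Gamma$-orbit in $\cA$ has $m$ elements, and dividing by $m$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:square}
Let $\ell$ be odd and $\kappa=1+\ell\kappa_0$. For every $a\in k^\times$,
\[
\Kl_n(a)\equiv\kappa\sum_{t\in k,\ t^n=a}\psi(nt)+\ell\sum_{\alpha\in\cA(a)/\Gamma}\ \sum_{t\in k}\psi(nt)\,\lambda_\alpha(1-t/\alpha)\bmod\ell^2 .
\]
\end{proposition}

\begin{proof}
Raising $E^{n/\ell}\equiv\varphi^{e-1}(E)\bmod\ell$ to the $\ell$-th power and using Lemma \ref{lem:L}, we obtain
\[
E^n\equiv\varphi^{e-1}(E^\ell)\equiv\varphi^e(E)\Big(\kappa+\ell\sum_{y\in\cA/\Gamma}\lambda_y(1-y^{-1})[y^n]\Big)\bmod\ell^2 .
\]
Take the coefficient of $[a]$, put $\alpha=ty$, and use \eqref{eq:equivariance}.
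\end{proof}

\section{The associated Dirichlet characters}\label{sec:characters}

In this section, we rewrite the two congruences in terms of characters of $\F_p[X]$. We then show how to recover the argument of the sum from such a character.

\subsection{Summation over the fibres of the trace}

Let $T(X)=X+X^p+\dots+X^{p^{r-1}}$. This polynomial is additive and satisfies
\begin{equation}\label{eq:T}
T^p-T=X^q-X,\qquad T(X)-c=\prod_{t\in k,\ \Tr t=c}(X-t)\quad\text{for }c\in\F_p .
\end{equation}
In particular, $T(\alpha)\in\F_p$ if and only if $\alpha\in k$. We also note that, for $m\geq1$ and a function $H:\F_p\to\Z$,
\begin{equation}\label{eq:constant}
\sum_{c\in\F_p}H(c)\zeta^{nc}\in m\Z[\zeta]\quad\Longleftrightarrow\quad H\text{ is constant modulo }m .
\end{equation}

By a \emph{Dirichlet character}, we mean a homomorphism $\Lambda:(\F_p[X]/M)^\times\to\F_\ell$ with $M$ squarefree. We identify it with its inflation to any squarefree multiple of $M$. It is uniquely a sum of components indexed by the irreducible factors of $M$. Its \emph{support} is the set of roots of those factors whose component is nonzero.

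\begin{definition}
For $a\in k^\times$, define
\[
\Lambda_a(f)=\sum_{\alpha\in\cA(a)/\Gamma}\lambda_\alpha\big(f(T(\alpha))\big).
\]
If $a$ is not an $n$-th power in $k$, so that $q\equiv1\bmod\ell$, define also
\[
\Lambda'_a(f)=\lambda\Big(\prod_{\alpha^n=a}f(T(\alpha))\Big).
\]
\end{definition}

These are Dirichlet characters, and their supports consist of conjugates over $\F_p$ of the elements $T(\alpha)$ that appear. So the supports avoid $\F_p$ and have at most $nr$ elements. If $q\not\equiv1\bmod\ell$, then $\cA(a)$ has $\ell-1$ elements, and the support of $\Lambda_a$ has fewer than $\ell r$ elements.

\begin{corollary}\label{cor:congruences}
In the situation of Proposition \ref{prop:nonpower}, we have
\begin{equation}\label{eq:first}
i_0z_a\equiv\sum_{c\in\F_p}\Lambda'_a(X-c)\,\zeta^{nc}\bmod\ell .
\end{equation}
In the situation of Proposition \ref{prop:square}, we have
\begin{equation}\label{eq:second}
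\Kl_n(a)\equiv\kappa\sum_{t\in k,\ t^n=a}\zeta^{n\Tr t}+\ell\sum_{c\in\F_p}\Lambda_a(X-c)\,\zeta^{nc}\bmod\ell^2 .
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{eq:T}, we have $\prod_{\Tr t=c}(1-t/\alpha)=\alpha^{-q/p}(T(\alpha)-c)$. Moreover, $1-t^n/a=\prod_{\alpha^n=a}(1-t/\alpha)$. Group the terms in the two propositions by $c=\Tr t$. The factors $\alpha^{-q/p}$ contribute a constant function of $c$, which disappears by \eqref{eq:constant}.
\end{proof}

\begin{remark}
Take $n=3$, $q=5$ and $a=1$. A direct count gives $\Kl_3(1)=3+6\zeta+4\zeta^3+3\zeta^4$, and $\Lambda_1(X-c)=2,1,0,2,1$ for $c=0,\dots,4$. This agrees with \eqref{eq:second} for $\kappa=4$.
\end{remark}

\subsection{The Weil bound}

We use the Weil bound in the following form, due to Katz \cite{Katz}.

\begin{fact}\label{fact:weil}
Let $M\in\F_p[X]$ be squarefree, and let $\chi$ be a nontrivial complex character of $(\F_p[X]/M)^\times$, extended by zero. Then $\big|\sum_{c\in\F_p}\chi(X-c)\big|\leq(\deg M-1)\sqrt p$.
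\end{fact}

\begin{lemma}\label{lem:weil}
Let $\Lambda$ be a Dirichlet character whose support avoids $\F_p$ and has at most $\sqrt p$ elements. Suppose that $\Lambda(X-c)$ is constant for $c$ outside a set $S\subset\F_p$ with $2|S|<\sqrt p$. Then $\Lambda=0$.
\end{lemma}

\begin{proof}
Otherwise, apply Fact \ref{fact:weil} to $\chi=\exp(2\pi\sqrt{-1}\Lambda/\ell)$, with $M$ the polynomial whose roots form the support. We get $p-2|S|\leq p-\sqrt p$, a contradiction.
\end{proof}

\subsection{Recovering the argument}

Put $\Omega=\{\alpha\in\bar k\setminus k\mid\alpha^n\in k\}$ if $q\equiv1\bmod\ell$, and $\Omega=\cA$ otherwise. This set contains $\cA$ and is stable under $\alpha\mapsto\alpha^p$.

\begin{lemma}\label{lem:injective}
The map $T$ is injective on $\Omega$ in each of the following cases:
\begin{enumerate}
\item $q\equiv1\bmod\ell$, and either $\ell$ is odd or $n=2$;
\item $\ell\geq5$ and $q$ is a primitive root modulo $\ell$;
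\item $q\not\equiv\pm1\bmod\ell$ and $p>3^{(\ell-1)/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha,\beta\in\Omega$ with $T(\alpha)=T(\beta)$. Then $\alpha-\beta\in k$.

In the first case, let $j\geq1$ be minimal with $u=\alpha^{\ell^j}\in k$. Since $k$ contains the $\ell$-th roots of unity, $u$ is not an $\ell$-th power in $k$. Hence $X^{\ell^j}-u$ is irreducible \cite[VI, Theorem 9.1]{Lang}, and $\alpha$ has trace zero in $k(\alpha)/k$. The same holds for $\beta$, and $k(\beta)=k(\alpha)$. Taking traces gives $\ell^j(\alpha-\beta)=0$.

In the other cases, $\alpha=u\xi$ and $\beta=u'\xi'$ with $u,u'\in k^\times$ and $\xi,\xi'$ primitive $\ell$-th roots of unity. If $\xi=\xi'$, then $(u-u')\xi\in k$ forces $\alpha=\beta$. So it suffices to show that any three distinct $\ell$-th roots of unity are linearly independent over $k$. In the second case, this follows from the irreducibility of the $\ell$-th cyclotomic polynomial over $k$.

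In the third case, a relation among $\xi^{j_1},\xi^{j_2},\xi^{j_3}$ gives $\det(\xi^{j_\mu q^\nu})=0$, where $1\leq\mu\leq3$ and $0\leq\nu\leq2$. Let $\Delta$ be the same determinant formed with a complex primitive $\ell$-th root of unity. The residues $1,q,q^2$ are distinct modulo $\ell$. By Chebotar\"ev's theorem \cite{SL}, every minor of the Fourier matrix of prime order is nonzero, so $\Delta\neq0$. By Hadamard's inequality, the norm of $\Delta$ is at most $3^{3(\ell-1)/2}$. But $\Delta$ lies in a prime ideal with residue field $\F_p(\xi)$, which has at least $p^3$ elements. This contradicts the hypothesis on $p$.
\end{proof}

\begin{proposition}\label{prop:recover}
Suppose that $T$ is injective on $\Omega$. Let $a,b\in k^\times$, and suppose that $\ell\nmid[k:\F_p(a)]$.
\begin{enumerate}
\item If $\cA(a)\neq\emptyset$ and $\Lambda_a=\Lambda_b$, then $a\sim b$.
\item If $a$ is not an $n$-th power, then $\Lambda'_a\neq0$. If moreover $b$ is not an $n$-th power and $\Lambda'_a$ is a multiple of $\Lambda'_b$, then $a\sim b$.
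\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\alpha\in\cA(a)$ in the first case, and any root of $\alpha^n=a$ in the second. It suffices to show that $\tau=T(\alpha)$ lies in the support of $\Lambda_a$, respectively $\Lambda'_a$. Indeed, $\tau$ then lies in the support of the character attached to $b$. So $\tau=T(\beta^{p^i})$ for some $\beta\in\Omega$ with $\beta^n=b$, and injectivity gives $a=b^{p^i}$.

Put $k_0=\F_p(a)$. By injectivity, $\F_p(\tau)=\F_p(\alpha)$. For the same reason, if $\alpha'\in\Omega$ is an $n$-th root of $a$, then $T(\alpha')$ is conjugate to $\tau$ over $\F_p$ if and only if $\alpha'$ is conjugate to $\alpha$ over $k_0$.

In the first case, these $\alpha'$ form $\nu=[\F_p(\alpha):k_0]/[k(\alpha):k]$ orbits under $\Gamma$. By \eqref{eq:equivariance}, the component of $\Lambda_a$ at $\tau$ is the restriction of $\nu\lambda_\alpha$ to $\F_p(\alpha)^\times$. Let $\nu'=[k(\alpha):\F_p(\alpha)]$. Then $\nu\nu'=[k:k_0]$ is prime to $\ell$. Since $\F_p(\alpha)$ contains the $\ell$-th roots of unity, the index of $\F_p(\alpha)^\times$ in $k(\alpha)^\times$ is congruent to $\nu'$ modulo $\ell$. Hence the component is nonzero.

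In the second case, the component is $\lambda\circ\Nm_{\F_p(\alpha)/k_0}$, and the norm is surjective. As $a$ is not an $n$-th power in $k_0$, we have $|k_0|\equiv1\bmod\ell$. The index of $k_0^\times$ in $k^\times$ is then congruent to $[k:k_0]$ modulo $\ell$, so $\lambda$ is nonzero on $k_0^\times$.
\end{proof}

\section{Distinctness of Kloosterman sums}\label{sec:distinctness}

In this section, we prove the theorems of the introduction and deduce the formula for the degree.

\subsection{Prime rank}

\begin{proposition}\label{prop:prime}
Let $\ell$ be a prime, $p>4\ell^2r^2$, and $a,b\in k^\times$ with $a$ not an $\ell$-th power. If $\Kl_\ell(a)\equiv\Kl_\ell(b)\bmod\ell^2$, then $a\sim b$.
\end{proposition}

\begin{proof}
The field $\F_p(a)$ contains the $\ell$-th roots of unity, and $a$ becomes an $\ell$-th power in its extension of degree $\ell$. Hence $\ell\nmid[k:\F_p(a)]$. By Lemma \ref{lem:injective}, we may apply Proposition \ref{prop:recover} with $n=\ell$.

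Suppose first that $b$ is not an $\ell$-th power. Then $z_a\equiv z_b\bmod\ell$. By \eqref{eq:constant} and \eqref{eq:first}, the character $\lambda(a)^{-1}\Lambda'_a-\lambda(b)^{-1}\Lambda'_b$ is constant on the polynomials $X-c$. Its support has at most $2\ell r<\sqrt p$ elements, so it vanishes by Lemma \ref{lem:weil}. Thus $a\sim b$.

Now suppose that $b$ is an $\ell$-th power. We claim that
\[
\Kl_\ell(b)\equiv\sum_{c\in\F_p}H(c)\zeta^{\ell c}\bmod\ell^2,
\]
with $H$ constant modulo $\ell^2$ outside a set $S$ of at most $\ell$ elements. Granting this, \eqref{eq:constant} and \eqref{eq:first} show that $\Lambda'_a(X-c)$ is constant outside $S$. Then $\Lambda'_a=0$ by Lemma \ref{lem:weil}, contrary to Proposition \ref{prop:recover}.

For odd $\ell$, the claim follows from \eqref{eq:second}, since $\cA(b)$ is empty. For $\ell=2$, write $b=\beta^2$ and let $\eta$ be the quadratic character of $k$. Counting the solutions of $x+b/x=2t$, we may take
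\[
H(c)=\sum_{\Tr t=c}\big(1+\eta(t^2-b)\big).
\]
The only odd terms are those with $t=\pm\beta$. Since $\Kl_2(b)\equiv\Kl_2(a)\equiv0\bmod2$, the parity of $H$ is constant, and this forces $\Tr\beta=0$. For $c\neq0$, we then have $\prod_{\Tr t=c}(t^2-b)=c^2$ by \eqref{eq:T}. So an even number of the $p^{r-1}$ factors are non-squares, and $H(c)\equiv2\bmod4$. This proves the claim with $S=\{0\}$.
\end{proof}

\subsection{Prime power rank}

\begin{proposition}\label{prop:power}
In each of the three cases of Theorem \ref{thm:power}, the equality $\Kl_n(a)=\Kl_n(b)$ implies $a\sim b$.
\end{proposition}

\begin{proof}
Let $S$ be the set of traces of the $n$-th roots of $a$ and $b$ lying in $k$. By \eqref{eq:constant} and \eqref{eq:second}, the value $(\Lambda_a-\Lambda_b)(X-c)$ is constant for $c\notin S$. In cases 1 and 2, we have $|S|\leq2$, and the support has at most $2\ell r$ elements. In case 3, we have $|S|\leq2n/\ell$, and the support has at most $2nr$ elements. In all cases, Lemma \ref{lem:weil} gives
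\[
\Lambda_a=\Lambda_b .
\]
In case 2, and in case 1 with $\ell\geq5$, we conclude by Lemma \ref{lem:injective} and Proposition \ref{prop:recover}.

Consider case 1 with $\ell=3$. Then $q\equiv2\bmod3$ and $r$ is odd. Write $a=u^n$ and $b=w^n$ with $u,w\in k^\times$, and let $\xi$ be a primitive cube root of unity. The set $\cA(a)$ is the $\Gamma$-orbit of $\alpha=u\xi$. For $\tau=T(\alpha)$, the element $\tau^p-\tau=u(\xi^2-\xi)$ has square $-3u^2$. As $u$ has odd degree, $\F_p(\tau)$ contains $u$, and hence $\xi$. So $[k(\alpha):\F_p(\tau)]$ divides $r$, and $\lambda_\alpha$ is nonzero on $\F_p(\tau)^\times$. Thus $\tau$ lies in the support of $\Lambda_a=\Lambda_b$. After replacing $b$ by a conjugate, which does not change $\Lambda_b$, we have $T(\beta)=\tau$ for some $\beta\in\{w\xi,w\xi^2\}$. From $\beta-\alpha\in k$, we get $\beta=\alpha$ or $\beta=-u\xi^2$. In the latter case $\beta^{q-1}=\alpha^{1-q}$, so $\lambda_\beta=-\lambda_\alpha$ and $\Lambda_b=-\Lambda_a\neq\Lambda_a$. Hence $\beta=\alpha$ and $a\sim b$.

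Finally, consider case 3, and let $\ell^f$ be the exact power of $\ell$ dividing $q-1$, so that $1\leq f<e$. If $a=u^n$ with $u\in k$, then $\cA(a)$ contains $u\xi$ for $\xi$ of order $\ell^{f+1}$, and Proposition \ref{prop:recover} gives $a\sim b$. The same applies to $b$. If neither is an $n$-th power, then by Proposition \ref{prop:nonpower} and symmetry we may assume that $z_a=\ell^jz_b$ with $j\geq0$. By \eqref{eq:first} and Lemma \ref{lem:weil}, $\Lambda'_a$ is a multiple of $\Lambda'_b$. Again Proposition \ref{prop:recover} gives $a\sim b$.
\end{proof}

\subsection{Arbitrary rank}

Now let $n\geq2$ be arbitrary. Put $M=\lfloor(p-2)/n\rfloor$, and consider the truncated Bessel series
\begin{equation}\label{eq:F}
F(x)=\sum_{j=0}^M\frac{x^j}{(j!)^n}\in\F_p[x].
\end{equation}

\begin{proposition}\label{prop:general}
If $p>4n^{2r}$ and $\Kl_n(a)=\Kl_n(b)$, then $a\sim b$.
\end{proposition}

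\begin{proof}
We begin as in \cite{Wan}. Let $\Z_q$ be the unramified extension of $\Z_p$ with residue field $k$, and let $\omega$ be the Teichm\"uller character. Take $\varpi\in\Z_p[\zeta]$ with $\varpi^{p-1}=-p$ and $\varpi\equiv\zeta-1\bmod\varpi^2$. Let $0\leq j\leq q-2$ have base $p$ digits $j_0,\dots,j_{r-1}$ with sum $s(j)$. Stickelberger's congruence, in the form given by the Gross--Koblitz formula \cite{GK}, reads
\[
g(\omega^{-j})\equiv-\frac{\varpi^{s(j)}}{j_0!\cdots j_{r-1}!}\bmod\varpi^{s(j)+p-1}.
\]
We insert this in $(q-1)\Kl_n(a)=\sum_jg(\omega^{-j})^n\omega^j(a)$. In the ring $\Z_q[\varpi]/(p)=k[\varpi]/(\varpi^{p-1})$, we obtain
\[
(-1)^{n-1}\Kl_n(a)=\prod_{i=0}^{r-1}F(a^{p^i}\varpi^n).
\]
Hence $\prod_iF(a^{p^i}x)\equiv\prod_iF(b^{p^i}x)\bmod x^{M+1}$, and Proposition \ref{prop:zero} gives $a\sim b$.
\end{proof}

\subsection{Degrees}

The passage from distinctness to degrees is that of \cite{KRV}. We state the result in the form used in \cite{Kyselov}.

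\begin{corollary}\label{cor:degree}
Let $n$, $q$ and $a$ satisfy the hypotheses of Theorem \ref{thm:power}, Theorem \ref{thm:prime} (with $n=\ell$), or Theorem \ref{thm:general}. Let $m$ be the largest integer such that the minimal polynomial of $a$ lies in $\F_p[X^m]$. Then
\[
[\Q(\Kl_n(a)):\Q]=\frac{p-1}{\gcd(nm,p-1)}.
\]
\end{corollary}

\begin{proof}
The automorphism $\zeta\mapsto\zeta^c$ sends $\Kl_n(a)$ to $\Kl_n(c^na)$. It fixes $\Kl_n(a)$ if and only if $c^na\sim a$. Comparing minimal polynomials, this means that $c^{nm}=1$.
\end{proof}

\appendix
\section{The Bessel connection and a zero estimate}\label{sec:bessel}

In this appendix, $n\geq2$ and $p>4n^{2r}$. We keep the notation \eqref{eq:F} and prove the following.

\begin{proposition}\label{prop:zero}
Let $a_1,\dots,a_r,b_1,\dots,b_r\in k^\times$. If $\prod_iF(a_ix)\equiv\prod_iF(b_ix)\bmod x^{M+1}$, then the $a_i$ and the $b_i$ agree up to order.
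\end{proposition}

The proof follows the pattern of Shidlovskii's lemma \cite[Chapter 3]{Shidlovskii}. In characteristic zero, differential Galois theory would describe the subconnections that arise. Here we use instead the principal grading, which appears in the work of Frenkel and Gross \cite{FG} on the same connection.

\subsection{Tensor products of Bessel connections}

Let $v_0,\dots,v_{n-1}$ be the standard basis of $k^n$, and put $v_{-1}=v_n=0$. Define operators by
\[
Nv_j=v_{j+1},\qquad N^-v_j=j(n-j)v_{j-1},\qquad Zv_{n-1}=v_0,\qquad Zv_j=0\ \ (j<n-1).
\]
Let $V=V_a\oplus V_b$ be the sum of two copies of $(k^n)^{\otimes r}$. Its dimension $d=2n^r$ satisfies $d^2<p$. A subscript $i$ denotes the action on the $i$-th tensor factor. Put $\cN=\sum_iN_i$ and $\cN^-=\sum_iN_i^-$. Let $\cZ$ be $\sum_ia_iZ_i$ on $V_a$ and $\sum_ib_iZ_i$ on $V_b$. With $\theta=x\partial_x$, the connection on $V[x]$ is
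\[
\nabla=\theta+\cN+x\cZ .
\]

Give $v_j$ the weight $j$ and $x$ the weight $n$, and extend this integer grading to tensor and exterior products. Then $\theta$ preserves weights, and $\cN+x\cZ$ raises them by one. Let $G$ be the operator on $V$ which multiplies a homogeneous vector by its weight. All these operators act on $\bigwedge^\rho V$ as derivations. For $1\leq\rho\leq d$, put
\[
h=\rho r(n-1)/2 .
\]
Since $r(n-1)<n^r$, we have $0<2h<p$.

\begin{lemma}\label{lem:weights}
Let $u\in\bigwedge^\rho V$ be nonzero, and put $H=\cN+\cZ$.
\begin{enumerate}
\item If $u$ is homogeneous of weight $w$ and $\cN u=0$, then $w\geq h$.
\item If $Hu=0$ and $(D-G)u$ lies in the image of $H$ for an integer $D$, then $2D\equiv2h\bmod p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $[\cN,\cN^-]=2G-2h$ on $\bigwedge^\rho V$. In the first case, this gives
\[
\cN(\cN^-)^ju=j(2w-2h-j+1)(\cN^-)^{j-1}u .
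\]
Take $j$ minimal with $(\cN^-)^ju=0$, so that $1\leq j\leq w+1$. Then $p$ divides $j(2w-2h-j+1)$. If $w<h$, both factors are nonzero and smaller than $p$ in absolute value, which is impossible.

For the second case, we work over $\bar k$. For $a\neq0$, the operator $N+aZ$ has $n$ distinct eigenvalues $\alpha$, the roots of $\alpha^n=a$. Its spectral projectors $\frac1n\sum_{j=0}^{n-1}\alpha^{-j}(N+aZ)^j$ have all diagonal entries equal to $1/n$. So, in an eigenbasis, the weight operator of $k^n$ has all diagonal entries equal to $(n-1)/2$. It therefore differs from this scalar by a commutator with $N+aZ$. Consequently, $H$ is semisimple on $\bigwedge^\rho V$, and $G=h+[H,J]$ there for some operator $J$. It follows that $(D-h)u$ lies in both the kernel and the image of $H$, so it is zero.
\end{proof}

\begin{lemma}\label{lem:constant}
Let $P\in(\bigwedge^\rho V)[x]$ be a nonzero vector with coprime coordinates, whose terms have weight less than $d^2/2$. If $\nabla P=\mu P$ with $\mu\in k(x)$, then $P$ is constant.
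\end{lemma}

\begin{proof}
Since the coordinates are coprime, $\mu$ is a polynomial. Since $\nabla$ raises weights by at most $1<n$, it is a constant. Setting $x=0$ gives $\cN P(0)=\mu P(0)$ with $P(0)\neq0$. As $\cN$ is nilpotent, we get $\mu=0$ and $\cN P(0)=0$.

Write $P=P_w+\dots+P_D$ as a sum of homogeneous parts, with $P_w$ and $P_D$ nonzero. The part of weight $w$ in $\nabla P=0$ is $\theta P_w=0$. The degree of $P$ in $x$ is less than $p$, so $P_w$ is constant. It is then a homogeneous part of $P(0)$, and $\cN P_w=0$. By Lemma \ref{lem:weights}, $w\geq h$.

Next, take the parts of weights $D+1$ and $D$ in $\nabla P=0$, and set $x=1$. We obtain
\[
HP_D(1)=0,\qquad(D-G)P_D(1)=-nHP_{D-1}(1).
\]
Here $P_D(1)\neq0$, because $P_D$ is homogeneous. By Lemma \ref{lem:weights}, $p$ divides $2D-2h$. But $0\leq2D-2h<d^2<p$. Hence $D=h=w$, and $P=P_w$ is constant.
\end{proof}

\subsection{Proof of the zero estimate}

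Define a $k[x]$-linear map $\sigma:V[x]\to k[x]/(x^{M+1})$ by
\[
\sigma(v_{j_1}\otimes\dots\otimes v_{j_r})=\prod_i(\theta^{j_i}F)(a_ix)
\]
on $V_a$, and by the same formula with the $b_i$ on $V_b$. Since $\theta^nF\equiv xF\bmod x^{M+1}$, we have $\sigma\nabla=\theta\sigma$. Put $v=(v_0^{\otimes r},-v_0^{\otimes r})$. The hypothesis of Proposition \ref{prop:zero} says that $\sigma(v)=0$. Hence $\sigma(\nabla^jv)=0$ for all $j$.

Let $\rho$ be maximal such that $v,\nabla v,\dots,\nabla^{\rho-1}v$ are linearly independent over $k(x)$. Their span is stable under $\nabla$. Write
\[
v\wedge\nabla v\wedge\dots\wedge\nabla^{\rho-1}v=\Delta(x)P,
\]
where $\Delta\in k[x]$ and $P$ has coprime coordinates. The terms on the left have weight at most $\rho(\rho-1)/2<d^2/2$. So $n\deg\Delta\leq p-2$, that is, $\deg\Delta\leq M$. Moreover, $P$ is constant by Lemma \ref{lem:constant}. Therefore the span is $W\otimes k(x)$ for a subspace $W\subset V$. This subspace contains $v$ and is stable under $\cN$ and $\cZ$.

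In a basis of $W$, the vectors $\nabla^jv$ with $j<\rho$ form a polynomial matrix whose determinant is a nonzero constant times $\Delta$. By Cramer's rule, $\Delta\,\sigma(u)=0$ for every $u\in W$. As $\Delta\neq0$ has degree at most $M$, the constant term of $\sigma(u)$ vanishes.

Finally, take $u=\cZ^m\cN^{m(n-1)}v\in W$ with $1\leq m\leq r$. Let $e_m$ be the $m$-th elementary symmetric function. Since $Z^2=0$, expanding the two powers gives
\[
u=\frac{m!\,(m(n-1))!}{((n-1)!)^m}\Big(e_m(a_1,\dots,a_r)\,v_0^{\otimes r},\ -e_m(b_1,\dots,b_r)\,v_0^{\otimes r}\Big).
\]
The scalar is nonzero in $k$. Taking the constant term of $\sigma(u)$, we get $e_m(a_1,\dots,a_r)=e_m(b_1,\dots,b_r)$ for $1\leq m\leq r$. This proves Proposition \ref{prop:zero}. \qed

\end{document}
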